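\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{crllr}[thrm]{Corollary}
\newtheorem{lmm}[thrm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Bin}{\operatorname{Bin}}

\title{Total negative dependence and comparison with independent trials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract}
A sum $W$ of $n$ totally negatively dependent indicators is known to be smaller, in the convex order, than a Poisson variable with the same mean. We show that it is smaller than the sum of independent indicators with the same means, once the largest mean has been split into three equal parts. Our theorem allows $[0,1]$-valued summands, and contains the Poisson comparison for every $W$ whose size-biased version is stochastically smaller than $W+1$. We also show that $W$ is smaller than a binomial variable with $n+1$ trials, with analogues for the $s$-convex orders. For large $n$ the number $n+1$ cannot be lowered, so the comparison with independent copies is false without splitting. The binomial distribution with $n$ trials nevertheless maximises the entropy.

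\section{Introduction}\label{sec:intro}

We study sums $W=X_0+X_1+\cdots+X_n$ with mean $\lambda>0$. Here $X_0$ is non-negative and integer-valued with mean $\mu\geq0$, while $X_1,\ldots,X_n$ take values in $[0,1]$ and have means $1>p_1\geq\cdots\geq p_n>0$. We put $q_i=1-p_i$. Our negative dependence assumptions are that, for all bounded increasing $g:\mathbb{R}\to\mathbb{R}$,
\begin{align}
\Cov(X_i,g(W-X_i))&\leq0\,,\qquad i=1,\ldots,n\,,\label{eq:tnd}\\
\E[X_0g(W-1)]&\leq\mu\,\E g(W)\,.\label{eq:sb}
\end{align}
Two cases are familiar. If $n=0$, the assumption is that $W^\star\leq_{st}W+1$, where $W^\star$ is the size-biased version of $W$, defined by $\E[Wg(W)]=\lambda\E g(W^\star)$. If $X_0=0$ and the $X_i$ are indicators, it is the total negative dependence (TND) of Papadatos and Papathanasiou \cite{pp02}; see also \cite{dlu12}.

Our starting point is the main theorem of Daly \cite{d16}. It states that $W^\star\leq_{st}W+1$ implies $W\leq_{cx}Z_\lambda$, where $Z_\lambda$ is Poisson with mean $\lambda$, and it has a version for the $s$-convex orders. It applies to sums of TND indicators, but makes no use of their number or their individual means. Under stronger assumptions more is known. Shao \cite{s00} proved that a sum of negatively associated variables is smaller in the convex order than the sum of independent copies. The same holds for negatively related indicators, by the argument of Denuit et al.\ \cite{ddr01} with the signs reversed. Daly \cite{d26} has recently treated binomial comparison and maximum entropy for that class. It is natural to ask whether total negative dependence is enough for these results.

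We show that Shao's comparison fails under total negative dependence, but holds after a change to a single trial. The positive statement is Theorem \ref{thm:main} in Section \ref{sec:order}, where we also give applications to entropy and concentration. In Section \ref{sec:bin} we prove a comparison with $\Bin(n+1,\lambda/(n+1))$ in each of the $s$-convex orders, and construct an example showing that it fails for $\Bin(n,\lambda/n)$.

We close this section with some notation and an elementary lemma on which both arguments rest. Let $\Delta g(j)=g(j+1)-g(j)$, and let $\mathcal{F}_s$ be the class of functions $f$ on $\mathbb{Z}^+=\{0,1,\ldots\}$ with $\Delta^if\geq0$ for $i=1,\ldots,s$. Following Lef\`evre and Utev \cite{lu96}, we write $X\leq_{s-cx}Y$ if $\E f(X)\leq\E f(Y)$ for all $f\in\mathcal{F}_s$. For $s=2$ and equal means this is the convex order $\leq_{cx}$. We set $\binom{a}{b}=0$ for integers $a<b$, including negative $a$, and we write
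\[
\ell_t(z)=1+t(z-1)\,.
\]
We will use Hoeffding's theorem \cite{h56} that a sum of $N$ independent indicators with total mean $\lambda$ is smaller than $\Bin(N,\lambda/N)$ in the convex order. Each of these variables is in turn smaller than $Z_\lambda$.

\begin{lmm}\label{lem:cov}
If $X_i$ is an indicator and $g$ is bounded, then
\begin{align}
\Cov(X_i,g(W))&=\Cov(X_i,g(W-X_i))+q_i\E[X_i\Delta g(W-1)]\label{eq:c1}\\
&=\Cov(X_i,g(W-X_i+1))+p_i\E[(1-X_i)\Delta g(W)]\,,\label{eq:c2}
\end{align}
and
\begin{equation}\label{eq:c3}
\Cov(X_i,q_ig(W)+p_ig(W+1))=\Cov(X_i,g(W-X_i+1))+p_iq_i\E\Delta g(W)\,.
\end{equation}
\end{lmm}
\begin{proof}
We have
\[
g(W)=g(W-X_i)+X_i\Delta g(W-1)=g(W-X_i+1)-(1-X_i)\Delta g(W)\,.
\]
Multiplying by $X_i-p_i$ and taking expectations gives (\ref{eq:c1}) and (\ref{eq:c2}). For (\ref{eq:c3}), first add $p_i\Delta g(W)$ to both sides, and use $(X_i-p_i)(X_i-q_i)=p_iq_i$.
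\end{proof}

\section{Negative dependence and convex orderings}\label{sec:order}

The following is our main result. We prove it in Section \ref{subsec:proof}, after two applications.

\begin{thrm}\label{thm:main}
Assume (\ref{eq:tnd}) and (\ref{eq:sb}). Let $Y$ be the sum of $Z_\mu$ and of indicators with means
\[
\frac{p_1}{3},\ \frac{p_1}{3},\ \frac{p_1}{3},\ p_2,\ \ldots,\ p_n\,,
\]
all independent, with $Y=Z_\mu$ if $n=0$. Then $W\leq_{cx}Y$.

If $X_0=0$ and $p_n\geq p_1/3$, the first three means may be replaced by $p_n$, $(p_1-p_n)/2$ and $(p_1-p_n)/2$. In particular, if $X_0=0$ and the $p_i$ are all equal then $W\leq_{cx}\Bin(n,p_1)$.
\end{thrm}

The case $n=0$ is the Poisson comparison of \cite{d16}. For $n\geq1$ the conclusion is strictly stronger than that comparison, since $Y\leq_{cx}Z_\lambda$ and $Y$ has smaller variance. For a sum of TND indicators, the variance of the dominating variable falls from $\sum_ip_i$ to
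\[
\sum_{i=1}^np_iq_i+\tfrac23p_1^2\,.
\]
This is within $2/3$ of the variance in the independent case, whatever the value of $n$. Theorem \ref{thm:counter} will show that the splitting cannot be omitted.

\subsection{Applications to bounds on entropy}

Write $H(W)=-\sum_j\Prob(W=j)\log\Prob(W=j)$. Yu \cite[Lemma 1]{y09} shows that $H(W)\leq H(Y)$ whenever $W\leq_{cx}Y$ are integer-valued and $Y$ has a log-concave mass function. Sums of independent Poisson and Bernoulli variables are log-concave, so this applies in Theorem \ref{thm:main} when $W$ is integer-valued. We can also identify the maximum entropy for given $n$ and $\lambda$, although the corresponding convex ordering is false. The result extends \cite[Theorem 1]{d26} from negatively related to TND indicators.

\begin{crllr}\label{cor:entropy}
Let $W$ be a sum of $n$ TND indicators, and let $B\sim\Bin(n,\lambda/n)$. Then $H(W)\leq H(B)$.
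\end{crllr}
\begin{proof}
By Lemmas \ref{lem:b} and \ref{lem:int} below and the arithmetic--geometric mean inequality, $\E z^W\leq\prod_i\ell_{p_i}(z)\leq\E z^B$ for all $z>0$. Replacing $z$ by $1/z$ gives $\E z^{n-W}\leq\E z^{n-B}$. Since $\E W=\E B$, the classical formula
\[
\log w!=\int_0^1\left(w-\frac{1-z^w}{1-z}\right)\frac{dz}{-\log z}
\]
gives $\E\log W!\leq\E\log B!$ and $\E\log(n-W)!\leq\E\log(n-B)!$. Now $f(w)=-\log\Prob(B=w)$ differs from $\log w!+\log(n-w)!$ by an affine function. As relative entropy is non-negative, $H(W)\leq\E f(W)\leq\E f(B)=H(B)$.
\end{proof}

\subsection{Applications to concentration inequalities}

An argument of Bentkus \cite{b04} turns the convex ordering into a comparison of tails.

\begin{crllr}\label{cor:conc}
With $W$ and $Y$ as in Theorem \ref{thm:main}, for every integer $k$
\[
\Prob(W\geq k)\leq e\,\Prob(Y\geq k)\qquad\mbox{and}\qquad\Prob(W\leq k)\leq e\,\Prob(Y\leq k)\,.
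\]
\end{crllr}
\begin{proof}
For the first bound we may assume that $0<\Prob(Y\geq k)<1$. The sequence $\Prob(Y\geq j)$ is log-concave, so there is $c>0$ with $\Prob(Y>x)\leq\Prob(Y\geq k)e^{-c(x-k)}$ for all real $x$. Hence
\[
\Prob(W\geq k)\leq c\,\E(W-k+1/c)_+\leq c\int_{k-1/c}^\infty\Prob(Y>x)\,dx\leq e\,\Prob(Y\geq k)\,.
\]
For the second, apply the same argument to $-W$ and $-Y$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{subsec:proof}

We first reduce to indicators, using systematic sampling.

\begin{lmm}\label{lem:round}
Assume (\ref{eq:tnd}) and (\ref{eq:sb}). There are indicators $X_1',\ldots,X_n'$ with means $p_1,\ldots,p_n$ such that $X_0,X_1',\ldots,X_n'$ satisfy the same assumptions, and their sum $W'$ satisfies $W\leq_{cx}W'$.
\end{lmm}
\begin{proof}
Let $U$ be uniform on $(0,1)$ and independent of $X=(X_0,\ldots,X_n)$, and put
\[
X_i'=\lfloor X_1+\cdots+X_i+U\rfloor-\lfloor X_1+\cdots+X_{i-1}+U\rfloor\,.
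\]
Then $\E[X_i'|X]=X_i$ and $W'=\lfloor W+U\rfloor$, so $W\leq_{cx}W'$ by Jensen's inequality. It is enough to check the assumptions for $g$ linear between consecutive integers. For such $g$ we have $\E[g(W')|X]=g(W)$ and $\E[g(W'-1)|X]=g(W-1)$, so (\ref{eq:sb}) is preserved.

Condition on $X$, and write $X_i=x$ and $W=j+\theta$, with $j$ an integer and $0\leq\theta<1$. The events $\{X_i'=1,W'=j\}$ and $\{X_i'=0,W'=j+1\}$ have conditional probabilities at least $(x-\theta)_+$ and $(\theta-x)_+$, respectively. Thus
\begin{align*}
\E[X_i'g(W'-1)|X]&\leq xg(j)-(x-\theta)_+\Delta g(j-1)\leq xg(W-x)\,,\\
\E[(1-X_i')g(W')|X]&\geq(1-x)g(j)+(\theta-x)_+\Delta g(j)\geq(1-x)g(W-x)\,.
\end{align*}
Multiply the first line by $q_i$ and the second by $-p_i$, add, and take expectations. This gives $\Cov(X_i',g(W'-X_i'))\leq\Cov(X_i,g(W-X_i))\leq0$.
\end{proof}

From now on $X_1,\ldots,X_n$ are indicators. We put $p_0=0$, $q_0=1$, $v_0=\mu$, and $v_i=p_iq_i$ for $i\geq1$. The index $i$ runs over $0,\ldots,n$, with $0$ omitted if $\mu=0$. Let
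\[
\pi(j)=\Prob(W=j)\,,\qquad C(j)=\Cov(W,I(W>j))\,,\qquad P(z)=e^{\mu(z-1)}\prod_{i=1}^n\ell_{p_i}(z)\,.
\]
Note that $0\leq C(j)\leq\lambda$, and that
\begin{equation}\label{eq:C}
C(k-1)=\E(W-k)_++(k-\lambda)\Prob(W\geq k)\,.
\end{equation}

\begin{lmm}\label{lem:b}
Assume (\ref{eq:tnd}) and (\ref{eq:sb}). There are numbers $b_i(j)\geq0$, with $b_i(-1)=0$, such that for all $i$ and all $j\geq0$
\begin{equation}\label{eq:b}
\sum_ib_i(j)=C(j)\qquad\mbox{and}\qquad e_i(j):=v_i\pi(j)-q_ib_i(j)-p_ib_i(j-1)\geq0\,.
\end{equation}
If the $X_i$ are independent and $X_0$ is Poisson, the choice $b_i(j)=\Cov(X_i,I(W>j))$ gives $e_i(j)=0$ for all $i$ and $j$.
\end{lmm}
\begin{proof}
Let $c_i(j)=\Cov(X_i,I(W>j))$, so that $\sum_ic_i(j)=C(j)$. For $i\geq1$, Lemma \ref{lem:cov} with $g=I(\cdot>j)$ and (\ref{eq:tnd}) give
\[
c_i(j)\leq q_i\pi(j+1)\,,\qquad c_i(j)\leq p_i\pi(j)\,,\qquad q_ic_i(j)+p_ic_i(j-1)\leq v_i\pi(j)\,.
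\]
By the first two inequalities, the third remains true when $c_i(j)$ and $c_i(j-1)$ are replaced by their positive parts. Also $c_0(j)\leq\mu\pi(j)$, by (\ref{eq:sb}). We may therefore take any $b_i(j)\in[0,c_i(j)_+]$ with sum $C(j)$.

In the independent case $c_i(j)\geq0$. The last statement then follows from (\ref{eq:c3}) and the Poisson identity $c_0(j)=\mu\pi(j)$.
\end{proof}

The next lemma integrates the inequalities (\ref{eq:b}), separately above and below a given level. Both it and the independent case of Lemma \ref{lem:b} remain valid if some of $p_1,\ldots,p_n$ are zero.

\begin{lmm}\label{lem:int}
Suppose that (\ref{eq:b}) holds. Fix $j\geq0$ such that $z^j/P(z)\to0$ as $z\to\infty$, and let
\[
K(z)=\frac{z^j}{P(z)}\sum_i\frac{b_i(j)}{\ell_{p_i}(z)}\,.
\]
Then
\begin{equation}\label{eq:int}
\int_1^\infty K(z)\,dz\leq\Prob(W\leq j)\qquad\mbox{and}\qquad\int_0^1K(z)\,dz\leq\Prob(W>j)\,,
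\end{equation}
with equality if all the $e_i(m)$ vanish. Moreover, if $X_0=0$ then $\E z^W\leq P(z)$ for all $z>0$.
\end{lmm}
\begin{proof}
Let $G$, $B_i$ and $E_i$ be the generating functions of $\pi$, $b_i$ and $e_i$, restricted to the terms $0\leq m\leq j$. We use three identities:
\begin{align*}
(z-1)\sum_iB_i&=zG'-\lambda G+C(j)z^{j+1}\,,\\
\ell_{p_i}B_i&=v_iG-E_i+p_ib_i(j)z^{j+1}\,,\\
zP'/P-\lambda&=(z-1)\sum_iv_i/\ell_{p_i}\,.
\end{align*}
The first holds because $C(m-1)-C(m)=(m-\lambda)\pi(m)$, the second is the definition of $e_i$, and the third follows by differentiation. Combining them, and using $1-(z-1)p_i/\ell_{p_i}=1/\ell_{p_i}$, we obtain
\begin{equation}\label{eq:low}
\left(\frac{G}{P}\right)'=-K-\frac{z-1}{zP}\sum_i\frac{E_i}{\ell_{p_i}}\,.
\end{equation}
Hence $K\leq-(G/P)'$ on $(1,\infty)$, and integration gives the first part of (\ref{eq:int}).

Now let $\bar G$, $\bar B_i$ and $\bar E_i$ be formed from the terms $m>j$; these series converge for $0<z<1$. The first two identities hold for them with the sign of the term in $z^{j+1}$ reversed, so
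\[
\left(\frac{\bar G}{P}\right)'=K+\frac{1-z}{zP}\sum_i\frac{\bar E_i}{\ell_{p_i}}\,.
\]
Integration over $(0,1)$ gives the second part of (\ref{eq:int}). The case of equality is clear.

Finally, the derivation of (\ref{eq:low}) is valid for every $j$. If $X_0=0$, take $j=n$. Then $G(z)=\E z^W$, and $K=0$ because $C(n)=0$. So $G/P$ is largest at $z=1$.
\end{proof}

Write $p=p_1$, with $p=0$ if $n=0$. Let $\tau=p/3$ for the first assertion of the theorem and $\tau=p_n$ for the second. In each case $Y$ has generating function $\ell_\tau\ell_{(p-\tau)/2}^2P/\ell_p$.

\begin{lmm}\label{lem:key}
Let $k\geq1$, with $k\leq n$ if $\mu=0$, and let $t$ be one of the $p_i$. Then
\begin{equation}\label{eq:key}
\E(Y-k)_+\int_1^\infty\frac{z^{k-1}\,dz}{\ell_t(z)P(z)}+\E(k-Y)_+\int_0^1\frac{z^{k-1}\,dz}{\ell_t(z)P(z)}\geq1\,.
\end{equation}
\end{lmm}
\begin{proof}
Call the two integrals $L$ and $R$. For $y\in[0,p]$, consider an independent sum $V$ with generating function $Q=\ell_y\ell_tP/\ell_p$. Its summands are $Z_\mu$ and indicators with means $y,t,p_2,\ldots,p_n$. Let $\theta_l\in[0,p]$ be the mean of summand $l$ if it is an indicator, and zero for the Poisson summand. Let $\beta_l\geq0$ be the covariance of summand $l$ with $I(V\geq k)$, and put $\beta=\sum_l\beta_l$. The restriction on $k$ ensures that $0<\Prob(V\geq k)<1$, so that $\beta>0$, and also that $z^{k-1}/Q(z)\to0$ as $z\to\infty$.

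The map $y\mapsto p-\sum_l\beta_l\theta_l/\beta$ is continuous from $[0,p]$ to itself, and we choose $y$ to be a fixed point. For $\theta\in[0,p]$ we have $\ell_\theta\ell_{p-\theta}-\ell_p=\theta(p-\theta)(z-1)^2\geq0$. Hence, for $z>0$,
\[
\frac{z^{k-1}}{Q}\sum_l\frac{\beta_l}{\ell_{\theta_l}}\leq\frac{z^{k-1}}{Q\ell_p}\sum_l\beta_l\ell_{p-\theta_l}=\beta\frac{z^{k-1}\ell_y}{Q\ell_p}=\beta\frac{z^{k-1}}{\ell_tP}\,.
\]
The case of equality in Lemma \ref{lem:int}, applied to $V$, now gives
\begin{equation}\label{eq:LR}
\beta L\geq\Prob(V<k)\qquad\mbox{and}\qquad\beta R\geq\Prob(V\geq k)\,.
\end{equation}

Put $u=p-t-y$, which may be negative, so that $\E V=\lambda-u$. We claim that
\begin{equation}\label{eq:split}
\E(Y-k)_+\geq\E(V-k)_++u\Prob(V\geq k)\,.
\end{equation}
First, $\ell_{(p-t)/2}^2-\ell_y\ell_u=\frac14(y-u)^2(z-1)^2$. Second,
\[
\ell_\tau\ell_{(p-\tau)/2}^2-\ell_t\ell_{(p-t)/2}^2=(z-1)^2(A_0+A_1z)\,,
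\]
where $A_0$ is the difference of the constant terms and $A_1$ that of the coefficients of $z^3$. These are non-negative, because the functions $(1-x)(1-(p-x)/2)^2$ and $x(p-x)^2/4$ increase on $[0,p/3]$ and decrease on $[p/3,p]$, and either $\tau=p/3$ or $p/3\leq\tau\leq t$. It follows that
\[
\E z^Y-\ell_u(z)Q(z)=(z-1)^2\sum_{m\geq0}d_mz^m\qquad\mbox{with all }d_m\geq0\,.
\]
Multiply the coefficient of $z^w$ on each side by $f(w)=(w-k)_+$ and sum over $w$. The right-hand side gives $\sum_md_m\Delta^2f(m)\geq0$, which proves (\ref{eq:split}).

Since $\E(k-Y)_+=\E(Y-k)_++k-\lambda$, the inequalities (\ref{eq:LR}) and (\ref{eq:split}) show that $\beta$ times the left-hand side of (\ref{eq:key}) is at least
\[
\E(Y-k)_++(k-\lambda)\Prob(V\geq k)\geq\E(V-k)_++(k-\E V)\Prob(V\geq k)\,.
\]
The last expression equals $\beta$, by (\ref{eq:C}) for $V$.
\end{proof}

To finish the proof of Theorem \ref{thm:main}, let $k$ be as in Lemma \ref{lem:key}. Multiply (\ref{eq:key}) for $t=p_i$ by $b_i(k-1)\geq0$, and sum over $i$. By Lemma \ref{lem:int} with $j=k-1$,
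\begin{align*}
C(k-1)&\leq\E(Y-k)_+\,\Prob(W<k)+\E(k-Y)_+\,\Prob(W\geq k)\\
&=\E(Y-k)_++(k-\lambda)\Prob(W\geq k)\,.
\end{align*}
By (\ref{eq:C}), this says that $\E(W-k)_+\leq\E(Y-k)_+$. For all other integers $k$ that inequality is trivial. As $W$ and $Y$ are integer-valued with equal means, $W\leq_{cx}Y$. \qed

\section{The binomial case}\label{sec:bin}

We now look for the best binomial comparison when only $n$ and $\lambda$ are known. Theorem \ref{thm:main} and Hoeffding's theorem give one with $n+2$ trials. A different argument reduces this to $n+1$ and works for every $s$-convex order. It needs only a condition on the distribution of $W$.

\begin{thrm}\label{thm:bin}
Let $W$ be any random variable with values in $\{0,\ldots,n\}$ and mean $\lambda=np$, where $0<p<1$. Let $s\geq1$, and suppose that for all $g\in\mathcal{F}_s$ and $a\in[0,1]$
\begin{equation}\label{eq:H}
\Cov(W,g(W))\leq a^2\E[(n-W)\Delta g(W)]+(1-a)^2\E[W\Delta g(W-1)]\,.
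\end{equation}
Let $\eta$ be an indicator with mean $p$, independent of $W$. Then
\[
W+\eta\leq_{(s+1)-cx}\Bin(n+1,p)\qquad\mbox{and}\qquad W\leq_{(s+1)-cx}\Bin\left(n+1,\frac{\lambda}{n+1}\right)\,.
\]
\end{thrm}

At $a=0$, condition (\ref{eq:H}) is the size-bias ordering $W^\star-1\leq_{s-cx}W$ which underlies \cite[Theorem 2.1]{d16}. The other values of $a$ record the number of summands. For totally negatively dependent sums they require no further assumption.

\begin{crllr}\label{cor:bin}
Let $X_0=0$. If (\ref{eq:tnd}) holds then $W\leq_{cx}\Bin(n+1,\lambda/(n+1))$. If the $X_i$ are indicators and (\ref{eq:tnd}) holds only for $g\in\mathcal{F}_s$, then both conclusions of Theorem \ref{thm:bin} hold.
\end{crllr}
\begin{proof}
By Lemma \ref{lem:round}, it suffices to prove the second statement. If $g\in\mathcal{F}_s$ then $g(\cdot+1)\in\mathcal{F}_s$. So, writing $c=\Cov(X_i,g(W))$, we have from (\ref{eq:c1}) and (\ref{eq:c2}) that
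\[
a^2\E[(1-X_i)\Delta g(W)]+(1-a)^2\E[X_i\Delta g(W-1)]\geq c_+\left(\frac{a^2}{p_i}+\frac{(1-a)^2}{q_i}\right)\geq c\,.
\]
The last step is the Cauchy--Schwarz inequality. Summing over $i$ gives (\ref{eq:H}).
\end{proof}

The number of trials in Corollary \ref{cor:bin} is optimal for large $n$.

\begin{thrm}\label{thm:counter}
For every sufficiently large $n$ there are TND indicators $X_1,\ldots,X_n$ whose sum $W$ satisfies
\[
\E\binom{W}{n-1}>\E\binom{B}{n-1}\,,\qquad\mbox{where }B\sim\Bin(n,\lambda/n)\,.
\]
Thus $W\leq_{(s+1)-cx}B$ fails for every $s\geq1$. By Hoeffding's theorem, $W$ is not smaller in the convex order than the sum of independent copies of the $X_i$.
\end{thrm}

\subsection{Proof of Theorem \ref{thm:bin}}

Let $q=1-p$, $B\sim\Bin(n,p)$ and $B_1\sim\Bin(n-1,p)$. With $b=1-a$, define
\[
\mathcal{A}_ag(w)=(w-\lambda)g(w)-a^2(n-w)\Delta g(w)-b^2w\Delta g(w-1)\,.
\]
Assumption (\ref{eq:H}) says that $\E\mathcal{A}_ag(W)\leq0$. For $B$, the three expectations in (\ref{eq:H}) are $npq$, $nq$ and $np$ times $\E\Delta g(B_1)$. Hence, for $g\in\mathcal{F}_s$,
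\begin{equation}\label{eq:A}
\E\mathcal{A}_ag(W)-\E\mathcal{A}_ag(B)\leq n(a-p)^2\E\Delta g(B_1)\,.
\end{equation}

As in \cite{lu96}, we use Newton's formula
\[
f(w)=\sum_{r=0}^s\Delta^rf(0)\binom{w}{r}+\sum_{i\geq1}\Delta^{s+1}f(i-1)\binom{w-i}{s}\,.
\]
It shows that a linear inequality which is insensitive to constants holds on $\mathcal{F}_{s+1}$ if it holds for the functions $\binom{w-i}{r}$ in two cases: $i=0$ with $1\leq r\leq s$, and $i\geq1$ with $r=s$. Call these pairs $(r,i)$ admissible.

For fixed $r\geq1$ and any integer $i$, write $F_i(w)=\binom{w-i}{r}$, $m=i+r$ and
\[
\rho_i=\E F_i(W)-\E F_i(B)\,,\qquad\sigma_i=\E F_i(W+\eta)-\E F_i(B+\eta)=q\rho_i+p\rho_{i-1}\,.
\]
We have $\Delta F_i=F_{i-1}-F_i$, and this lies in $\mathcal{F}_s$ if $(r,i)$ is admissible. Also $w\Delta F_i(w)=(m-1)F_{i-1}(w)-(i-1)F_i(w)$. Substituting these identities, and their shifts in $i$, we find that
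\begin{align}
\mathcal{A}_a\Delta F_i={}&-a^2(n-m+2)F_{i-2}+\left[a^2(2n-i+2)+2ab(m-1)-\lambda\right]F_{i-1}\notag\\
&+\left[\lambda-a^2n-2ab(i-1)+b^2m\right]F_i-b^2iF_{i+1}\,.\label{eq:four}
\end{align}
We apply (\ref{eq:A}) with $g=\Delta F_i$ for two values of $a$.

First take $a=p$. By (\ref{eq:four}), for admissible $(r,i)$,
\begin{equation}\label{eq:max}
r\sigma_i+qi(\sigma_i-\sigma_{i+1})+p(n-m+2)(\sigma_i-\sigma_{i-1})\leq0\,.
\end{equation}
Note that $\sigma_i=0$ if $m>n+1$. For $i=0$, (\ref{eq:max}) reads $r\sigma_0\leq p(n-r+2)(\sigma_{-1}-\sigma_0)$, where
\[
\sigma_{-1}-\sigma_0=\E\binom{W+\eta}{r-1}-\E\binom{B+\eta}{r-1}\,.
\]
Induction on $r$ gives $\sigma_{-1}\leq\sigma_0\leq0$ for $1\leq r\leq s$. Now let $r=s$. If $\max_{i\geq0}\sigma_i$ were positive, it would be attained at some $i\geq1$ with $m\leq n+1$, contradicting (\ref{eq:max}). So $\sigma_i\leq0$ for all admissible pairs, which is the first assertion of the theorem.

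Next take $a=p/2$, and let $(r,i)$ be admissible with $m\leq n$. Now (\ref{eq:A}) and (\ref{eq:four}) give
\[
\kappa\rho_i\leq\frac{np^2}{4}\E\Delta^2F_i(B_1)+\frac{p(n-m+2)}{4}\sigma_{i-1}+\gamma\sigma_i+\frac{(1-p/2)^2i}{q}\sigma_{i+1}\,,
\]
where, as may be checked by comparing the coefficients of $\rho_{i-2},\ldots,\rho_{i+1}$,
\[
4\kappa=3(n+1)+m-1+pi/q\,,\qquad4\gamma=q\left[3(n-m)+2\right]+p\left[2(n-m)+i\right]\,.
\]
The three terms involving $\sigma$ are non-positive, and $4\kappa\geq3(n+1)$. If $m>n$ then $\rho_i=0$. We conclude that for all $f\in\mathcal{F}_{s+1}$
\begin{equation}\label{eq:excess}
\E f(W)\leq\E f(B)+\frac{np^2}{3(n+1)}\E\Delta^2f(B_1)\,.
\end{equation}

It remains to show that one extra trial absorbs the last term. Let $p'=\lambda/(n+1)$ and $B'\sim\Bin(n+1,p')$. As $t$ runs from $p'$ to $p$, the generating function $\ell_t^n\ell_{\lambda-nt}$ passes from that of $B'$ to that of $B$. Its derivative in $t$ is $-n(n+1)(t-p')(z-1)^2\ell_t^{n-1}$. Hence
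\[
\E f(B')-\E f(B)=n(n+1)\int_{p'}^p(t-p')\,\E\Delta^2f(\Bin(n-1,t))\,dt\,.
\]
Substitute $t=p(1-v/(n+1))$, with $0\leq v\leq1$. Each mass of $\Bin(n-1,t)$ is at least $(t/p)^{n-1}\geq1-v$ times the corresponding mass of $B_1$. Since $\Delta^2f\geq0$,
\[
\E f(B')-\E f(B)\geq\frac{np^2}{n+1}\E\Delta^2f(B_1)\int_0^1(1-v)^2\,dv=\frac{np^2}{3(n+1)}\E\Delta^2f(B_1)\,.
\]
Together with (\ref{eq:excess}), this gives $\E f(W)\leq\E f(B')$. \qed

\subsection{Proof of Theorem \ref{thm:counter}}

We take $X_2,\ldots,X_n$ exchangeable, with a dependence that alternates in sign from one level of their sum to the next. Adding an independent indicator $X_1$ hides the alternation.

Let $m=n-1$ be large, $\theta=1+m^{-2}$ and $\delta=m^{-5}$. Put $D_0=D_m=0$ and
\[
D_j=\delta+(-\theta)^{j-m+1}I(j\geq m-5)\,,\qquad1\leq j\leq m-1\,.
\]
Then
\begin{equation}\label{eq:D}
D_j+\theta D_{j-1}>0\,,\qquad1\leq j\leq m\,.
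\end{equation}
For $0\leq j\leq m$ define $N_j=1-\sum_{l<j}D_l/\binom{m-1}{l}$. We have $N_0=N_1=1$ and $N_j=1+O(1/m)$ for $j<m$. Moreover,
\[
N_{m-1}=1+U(\theta)+O(\delta)\,,\qquad N_m=U(\theta)+O(\delta)\,,
\]
where
\[
U(x)=\sum_{i=1}^4\frac{(-1)^{i-1}x^{-i}}{\binom{m-1}{i}}\,.
\]
Since $U(\theta)=1/m+O(m^{-2})$, all the $N_j$ are positive.

For small $\epsilon>0$, let $(X_2,\ldots,X_n)$ give each point of $\{0,1\}^m$ having $j$ ones a probability proportional to $\epsilon^jN_j$. Let $X_1$ be an independent indicator with mean $\theta\epsilon$. Then (\ref{eq:tnd}) is trivial for $i=1$. For $i\geq2$ and $x\in\{0,1\}$, as $\epsilon\to0$ with $m$ fixed,
\[
\Prob(W-X_1-X_i=j\,|\,X_i=x)=\binom{m-1}{j}N_{j+x}\epsilon^j(1+O(\epsilon))\,,\qquad0\leq j<m\,.
\]
Hence, for $1\leq j\leq m$,
\[
\Prob(W-X_i\geq j\,|\,X_i=0)-\Prob(W-X_i\geq j\,|\,X_i=1)=(D_j+\theta D_{j-1})\epsilon^j+O(\epsilon^{j+1})\,.
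\]
By (\ref{eq:D}), the indicators are TND for all small $\epsilon$.

Since $\lambda=(m+\theta)\epsilon+O(\epsilon^2)$, we have as $\epsilon\to0$ that
\[
\epsilon^{-m}\E\binom{W}{m}\to N_m+\theta mN_{m-1}\,,\qquad\epsilon^{-m}\E\binom{B}{m}\to n\left(1+\frac{1}{nm^2}\right)^m\,.
\]
The second limit is $n+m^{-1}+\frac12m^{-3}+O(m^{-4})$. The first is $\theta m+\psi(\theta)+O(m^{-4})$, where $\psi(x)=(1+xm)U(x)$. The identity
\[
\frac{m+1}{\binom{m-1}{i}}=\frac{m}{\binom{m}{i}}+\frac{m}{\binom{m}{i+1}}
\]
makes the sum for $\psi(1)$ telescope, giving $\psi(1)=1-m/\binom{m}{5}=1+O(m^{-4})$. Uniformly for $x\in[1,\theta]$, the terms $i=1$ and $i=2$ contribute $-1/m+O(m^{-2})$ and $2/m+O(m^{-2})$ to $\psi'(x)$, and the others contribute $O(m^{-2})$. So $\psi(\theta)=1+m^{-3}+O(m^{-4})$, and the first limit is $n+m^{-1}+m^{-3}+O(m^{-4})$. For large $m$ this exceeds the second. \qed

\subsection{Remarks on some related results}

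For negatively related indicators, the comparison with independent copies is stronger than ours. It is proved by replacing the summands one at a time, as in \cite{ddr01}, and this needs each $X_i$ to be negatively dependent on a partial sum of the others. Assumption (\ref{eq:tnd}) concerns only the full sum, and Theorem \ref{thm:counter} shows that the difference matters.

The indicator $\eta$ in Theorem \ref{thm:bin} also appears in the Markov chain of Yu \cite{y08}. Daly \cite{d26} uses that chain to show that $W\leq_{cx}\Bin(n,\lambda/n)$ whenever $W^\star\leq_{st}n+1-(n-W)^\star$. His derivation of this hypothesis appeals to negative relation only through (\ref{eq:tnd}), so one might expect it to extend to TND indicators. By Theorem \ref{thm:counter} it does not: the intermediate comparison of $W-X_I$ with $W-X_J$, for two random indices $I$ and $J$, fails in general. The convex ordering for negatively related indicators is unaffected, since it follows from the preceding paragraph and Hoeffding's theorem.

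One question remains open. In Theorem \ref{thm:main}, three equal parts suffice and one does not. We have not determined whether two equal parts are enough. By Hoeffding's theorem, a positive answer would also imply the first statement of Corollary \ref{cor:bin}.

\end{document}
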